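# Distinguished strata and maximal tori of centralizers

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a complex connected reductive group, $W$ its Weyl group, and $cl(W)$ the set of conjugacy classes of $W$. In [L15], Lusztig divided $G$ into finitely many strata and constructed a surjection $\Phi$ from $cl(W)$ to the set indexing them. The main theorem of [L22], restated in 0.4, is a Bala–Carter classification of this set.

The proof in [L22] goes type by type. For classical groups it computes with partitions, with the Springer correspondence and with the distinguished classes in characteristic $2$. For exceptional groups it compares tables of $\Phi$ with the lists of distinguished unipotent classes in each characteristic. The later study [L26] of the fibres of $\Phi$ also goes by type.

We show that the theorem follows from the conjugacy of maximal tori in the centralizer of a unipotent element. The proof occupies §1. It uses no list of distinguished classes and no computation of the Springer correspondence. Two companion results of [L22] are then proved in §2 and §3.

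**0.2.** The letter $r$ denotes $0$ or a prime. Let $G^{(r)}$ be the group with the root datum of $G$ over an algebraically closed field of characteristic $r$, and let $\mathcal U^{(r)}$ be its set of unipotent classes. Springer's correspondence gives an injection $\iota^{(r)}:\mathcal U^{(r)}\to\mathrm{Irr}(W)$. Its image $\mathbf S^{(r)}(W)$ contains $\mathbf S^{(0)}(W)$. Let $\psi^{(r)}:cl(W)\to\mathcal U^{(r)}$ be the map of [L11], and put $\Phi^{(r)}=\iota^{(r)}\psi^{(r)}$.

Suppose that $W$ is irreducible, and put $\mathbf S(W)=\bigcup_r\mathbf S^{(r)}(W)$. The surjection $\Phi:cl(W)\to\mathbf S(W)$ is defined in [L15, 4.1] as follows. Given $C$, there is at most one $r$ with $\Phi^{(r)}(C)\notin\mathbf S^{(0)}(W)$. One sets $\Phi(C)=\Phi^{(r)}(C)$ if there is such an $r$, and $\Phi(C)=\Phi^{(0)}(C)$ otherwise. The fibres of $\Phi$ are the *strata of $cl(W)$*.

An element of a connected reductive group is *distinguished* if no proper Levi subgroup contains it. Equivalently, every torus centralizing it is central. Let $\mathbf S_{dist}(W)$ be the set of all $\iota^{(r)}(\gamma)$, where $r$ is arbitrary and $\gamma\in\mathcal U^{(r)}$ is distinguished.

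For reducible $W$ we take $\mathbf S(W)$, $\mathbf S_{dist}(W)$ and $\Phi$ to be the products over the irreducible factors. This is the convention of [L15, 1.2], and it is implicit in the reduction to almost simple groups in [L22, 1.1].

**0.3.** For $C\in cl(W)$ let $m(C)$ be the dimension of the fixed space of $w\in C$ in the reflection representation. The class $C$ is *elliptic* if $m(C)=0$.

Let $I$ index the simple reflections. Each $J\subset I$ gives a parabolic subgroup $W_J$ and a map $\rho_J:cl(W_J)\to cl(W)$ induced by the inclusion. If $m(D)$ is computed in $W_J$, then
$$m(\rho_J(D))=m(D)+|I|-|J|.$$
Let $\mathcal X$ contain one subset $J$ for each $W$-conjugacy class of subgroups $W_J$.

**0.4.** The main theorem consists of (a), (b), (c) below. They are [L22, 0.4(b), 0.4(c), 0.6(a)].

(a) *For each $E\in\mathbf S(W)$, the function $m$ attains its maximum on $\Phi^{-1}(E)$ at exactly one class $C'_E$.*

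Put $CL(W)=\{C'_E;\,E\in\mathbf S(W)\}$ and $CL_{dist}(W)=\{C'_E;\,E\in\mathbf S_{dist}(W)\}$. Thus $CL(W)$ indexes the strata.

(b) *$CL_{dist}(W)$ is the set of elliptic classes in $CL(W)$.*

(c) *The maps $\rho_J$ define a bijection $\bigsqcup_{J\in\mathcal X}CL_{dist}(W_J)\to CL(W)$.*

**0.5.** The strata of $G^{(r)}$ are the fibres of a map $\kappa:G^{(r)}\to\mathbf S(W)$, defined in [L15, 2.1]. Let $g=su$ be a Jordan decomposition, and let $M$ be the connected centralizer of $s$, with Weyl group $W_M$. Then $\kappa(g)$ is the truncated induction from $W_M$ to $W$ of the Springer representation of $u\in M$.

In §2 we prove the following result, which is [L22, 0.3(a)], by reducing a conjugacy class modulo a prime.

(a) *Let $W$ be irreducible and $E\in\mathbf S(W)$. Then $E\in\mathbf S_{dist}(W)$ if and only if $E=\kappa(g)$ for some $r$ and some distinguished $g\in G^{(r)}$, unipotent or not.*

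**0.6.** We draw an edge $\rho_J(D)\to\rho_J(D')$ whenever $D,D'$ lie in one stratum of $cl(W_J)$ and $m(D)=0$, $m(D')=1$. This is a uniform definition of the graph on $cl(W)$ given by lists in [L22, §2], up to one edge in type $F_4$ (see 3.4). In §3 we prove the following form of [L22, 2.7].

(a) *The connected components of this graph are the strata of $cl(W)$. Each of them is a product of oriented paths $\bullet\to\bullet\to\dots\to\bullet$.*

**0.7.** The use of a maximal torus of a centralizer comes from Bala and Carter [BC76]. The closest earlier arguments are Lusztig's. The existence step in 1.2 follows [L11, 1.1], and the case of 1.2 where the unipotent class is distinguished is [L12, 2.7]. Distinguished classes that are not unipotent were related to elliptic classes, case by case, in [L14]. The specialization techniques of §2 are standard.

We take as known the construction of $\psi^{(r)}$ and $\Phi$, with the basic properties recalled in 1.1 and 1.3. These were established by case analysis in [L11], [L12], [L15], and they are also the starting point of [L22]. Beyond them, §1 consults a table only once, in type $E_8$. Only §3 uses the explicit fibres of $\Phi$.

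**0.8. Notation.** Our statements depend only on the adjoint group and on the characteristic of the ground field, so we assume that $G$ is adjoint. We write $Z(g)$ for the centralizer of $g$ and $Z(g)^0$ for its identity component.

In each $G^{(r)}$ we fix a maximal torus $T$ and a Borel subgroup $B\supset T$. Let $L_J$ be the standard Levi subgroup with Weyl group $W_J$, and let $T_J$ be its connected centre. Then $\dim T_J=|I|-|J|$, and $L_J$ is the centralizer of $T_J$. We write $\psi_J^{(r)}$ for the analogue of $\psi^{(r)}$ for $L_J$.

## 1. Proof of 0.4(a), 0.4(b), 0.4(c)

**1.1.** We need one fact about Coxeter groups [GP00, 3.2.11, 3.2.12].

(a) *Every class of $W$ equals $\rho_J(D)$ for exactly one pair $(J,D)$ with $J\in\mathcal X$ and $D\in cl(W_J)$ elliptic.*

We also need three properties of $\psi^{(r)}$, valid for every connected reductive group [L11, 0.6, 1.1, §4].

(b) *$\psi^{(r)}$ is surjective, and it is injective on elliptic classes.*

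(c) *$\psi_J^{(r)}(D)\subset\psi^{(r)}(\rho_J(D))$ for all $D\in cl(W_J)$.*

(d) *If $C$ is elliptic, then $\Phi^{(r)}(C)=\Phi^{(0)}(C)$ for all $r$; hence $\Phi(C)=\Phi^{(r)}(C)$ for all $r$.*

Properties (c) and (d) are built into the definition. The map is first defined by means of Bruhat cells for elliptic classes in characteristic $0$. It is carried to characteristic $r$ by (d), and then extended by imposing (c) for elliptic $D$. The general case of (c) follows by transitivity of parabolic inclusion. The construction is compatible with isomorphisms of reductive groups.

**1.2.** In this subsection $r$ is fixed and omitted from the notation, and $G$ need only be semisimple. For a unipotent class $\gamma$, let $d(\gamma)$ be the dimension of a maximal torus of $Z(u)$, where $u\in\gamma$. Thus $\gamma$ is distinguished if and only if $d(\gamma)=0$. We show:

(a) *The maximum of $m$ on $\psi^{-1}(\gamma)$ is $d(\gamma)$, and it is attained at exactly one class.*

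(b) *Let $D\in cl(W_J)$ be elliptic. Then $\rho_J(D)$ maximizes $m$ on its $\psi$-fibre if and only if $\psi_J(D)$ is distinguished in $L_J$.*

Let $C\in\psi^{-1}(\gamma)$. Write $C=\rho_J(D)$ with $D$ elliptic, and choose $u\in\psi_J(D)$. By 1.1(c), $u\in\gamma$. Since $T_J\subset Z(u)$, we have
$$m(C)=\dim T_J\le d(\gamma).$$
Equality means that $T_J$ is a maximal torus of $Z(u)$. Any torus containing $T_J$ lies in $L_J$. So equality holds if and only if $u$ is distinguished in $L_J$.

Next we show that equality occurs. Let $u\in\gamma$, and let $T'$ be a maximal torus of $Z(u)$. After conjugating the pair $(u,T')$, we may assume that the centralizer of $T'$ is some $L_J$. Then $u\in L_J$ and $T'\subset T_J$. By 1.1(b), $u\in\psi_J(D)$ for some $D\in cl(W_J)$. The class $\rho_J(D)$ lies in $\psi^{-1}(\gamma)$, and
$$m(\rho_J(D))\ge\dim T_J\ge d(\gamma).$$
This proves (b) and the first assertion of (a).

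Finally, suppose that the maximum is attained at $\rho_J(D)$ and at $\rho_{J'}(D')$, with $D,D'$ elliptic. Choose $u\in\psi_J(D)$ and $u'\in\psi_{J'}(D')$. These elements are conjugate, and $T_J$, $T_{J'}$ are maximal tori of their centralizers. By the conjugacy of maximal tori in $Z(u')$, some $x\in G$ carries $(u,T_J)$ to $(u',T_{J'})$. Hence
$$xL_Jx^{-1}=L_{J'},\qquad x\psi_J(D)x^{-1}=\psi_{J'}(D').$$
Both equalities persist when $x$ is multiplied on the left by an element of $L_{J'}$. So we may assume that $x$ carries $(T,B\cap L_J)$ to $(T,B\cap L_{J'})$. The image $y$ of $x$ in $W$ then satisfies $yW_Jy^{-1}=W_{J'}$ and $\psi_{J'}(yDy^{-1})=\psi_{J'}(D')$. By 1.1(b), $yDy^{-1}=D'$. Thus $\rho_J(D)=\rho_{J'}(D')$, and (a) is proved.

**1.3.** Assume that $W$ is irreducible. We recall two facts which underlie the definition of $\Phi$. The first is from [L15, 1.5, 2.5] and the second from [L12, 0.4, 3.1].

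(a) *$\mathbf S^{(r)}(W)=\mathbf S^{(0)}(W)$ unless $r=2$ and the type is $B,C,D,F_4,E_7,E_8$, or $r=3$ and the type is $G_2,E_8$. Moreover $\mathbf S^{(2)}(W)\cap\mathbf S^{(3)}(W)=\mathbf S^{(0)}(W)$.*

(b) *There is a retraction $\theta_r:\mathbf S^{(r)}(W)\to\mathbf S^{(0)}(W)$ such that $\Phi^{(0)}=\theta_r\Phi^{(r)}$.*

We show:

(c) *A stratum of $cl(W)$ is contained in a fibre of $\psi^{(r)}$ for every $r$, and is equal to a fibre of $\psi^{(r)}$ for some $r$.*

By (a), the $\theta_r$ glue to a map $\theta$ on $\mathbf S(W)$, and $\theta\Phi=\Phi^{(0)}$. So our stratum lies in a fibre $F=(\Phi^{(0)})^{-1}(E)$.

By (b), $F$ is a union of fibres of $\Phi^{(r)}$, one of which is the nonempty fibre over $E$. Say that $r$ *splits* $F$ if there is more than one such fibre. If $r$ does not split $F$, then $\Phi^{(r)}=\Phi^{(0)}$ on $F$.

At most one $r$ splits $F$. Outside type $E_8$ this follows from (a). In type $E_8$, the only fibre split by $3$ is $\{D_8(a_3),A_7''\}$, and $2$ does not split it [L12, 2.6].

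Choose $r_0$ so that no $r\ne r_0$ splits $F$. The definition of $\Phi$ gives $\Phi=\Phi^{(r_0)}$ on $F$. So our stratum is a fibre of $\psi^{(r_0)}$. For $r\ne r_0$, the set $F$ containing it is a fibre of $\psi^{(r)}$. This proves (c).

**1.4.** The statements in 0.4 are compatible with products, so we may assume that $W$ is irreducible. Each stratum is a fibre of some $\psi^{(r)}$. Hence 1.2(a) gives 0.4(a).

By 1.3(c), a class maximizes $m$ on its stratum if and only if it maximizes $m$ on its $\psi^{(r)}$-fibre for some $r$. With 1.2(b) this gives:

(a) *Let $D\in cl(W_J)$ be elliptic. Then $\rho_J(D)\in CL(W)$ if and only if $\psi_J^{(r)}(D)$ is distinguished in $L_J$ for some $r$.*

Suppose that $C'_E$ is elliptic. By (a) with $J=I$, some $\psi^{(r)}(C'_E)$ is distinguished. Its Springer representation is $E$, by 1.1(d). So $E\in\mathbf S_{dist}(W)$.

Conversely, let $E=\iota^{(r)}(\gamma)$ with $\gamma$ distinguished, and choose $C$ with $\psi^{(r)}(C)=\gamma$. Then $m(C)\le d(\gamma)=0$, so $C$ is elliptic. Hence $\Phi(C)=E$ by 1.1(d), and $C\in CL(W)$ by (a). Thus $C'_E=C$ is elliptic. This proves 0.4(b). Together with (a) it gives:

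(b) *An elliptic class $C$ lies in $CL_{dist}(W)$ if and only if $\psi^{(r)}(C)$ is distinguished for some $r$.*

Statement (b) also holds for each $W_J$. Indeed, $W_J$ has at most one irreducible factor not of type $A$. A factor of type $A$ imposes no condition on $r$, since its only elliptic class goes to the regular unipotent class, which is always distinguished.

Comparing (a) with (b) for $W_J$, we obtain for every elliptic $D\in cl(W_J)$
$$\rho_J(D)\in CL(W)\iff D\in CL_{dist}(W_J).\tag{c}$$
So the bijection 1.1(a) restricts to the bijection 0.4(c). The main theorem is proved.

**1.5.** The proof also determines the maximum in 0.4(a). If $W$ is irreducible and $\Phi(C)=E$, then 1.2(a) and 1.3(c) give
$$m(C'_E)=\min_r\,d(\psi^{(r)}(C)).$$
This accounts for one part of the relation between strata and unipotent centralizers observed in [L26, 1.4]: the largest value of $m$ on a stratum is the rank of a centralizer.

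## 2. Proof of 0.5(a)

**2.1.** Let $\mathcal B$ be the flag variety of $G^{(r)}$, and let $\mathcal B_g$ be the fixed point set of $g\in G^{(r)}$. By [L15, 2.2(a), 2.4], the dimension of $\mathcal B_g$ is $e=(\dim Z(g)-|I|)/2$, and the image of $H_{2e}(\mathcal B_g)\to H_{2e}(\mathcal B)$ in $l$-adic homology is the irreducible $W$-module $\mathbf Q_l\otimes\kappa(g)$.

Let $\Lambda$ be the character group of $T$. Each $\lambda\in\Lambda$ gives a line bundle $\mathcal L_\lambda$ on $\mathcal B$, and the Chern classes of these bundles generate $H^*(\mathcal B)$. So $H_{2e}(\mathcal B)$ embeds $W$-equivariantly in the space of forms of degree $e$ on $\Lambda$. The class of a closed subscheme $Y$ of dimension $e$ becomes the form
$$f_Y(\lambda)=\deg\bigl(c_1(\mathcal L_\lambda)^e\cap[Y]\bigr).$$
This form is nonzero, being positive when $\mathcal L_\lambda$ is ample. Hence:

(a) *If $Y$ has dimension $e$ and is supported on $\mathcal B_g$, then $f_Y$ generates a $W$-module isomorphic to $\kappa(g)$.*

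We also use the following fact [EGA, IV, 14.3.10].

(b) *Let $X$ be an irreducible scheme of finite type over a discrete valuation ring, with both fibres nonempty. Then every irreducible component of the special fibre has the dimension of the generic fibre.*

**2.2.** Let $\mathbf G$ be the Chevalley group scheme with the root datum of $G$, and put $N=\dim G$. Let $A$ be a discrete valuation ring and $x\in\mathbf G(A)$. Let $x'$ and $x''$ be the values of $x$ in the geometric generic and special fibres. We show:

(a) *Assume that $\dim Z(x')=\dim Z(x'')$. Then $\kappa(x')=\kappa(x'')$. If moreover $x'$ is distinguished, then so is $x''$.*

The number $e$ is the same for $x'$ and $x''$. Let $Y$ be the schematic closure, in the flag scheme over $A$, of the fixed point scheme of $x$ in the generic fibre. It is flat and projective over $A$. Its geometric fibres $Y'$, $Y''$ have dimension $e$ and are supported on $\mathcal B_{x'}$, $\mathcal B_{x''}$.

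By flatness, $\chi(Y',\mathcal L_\lambda^{\otimes k})=\chi(Y'',\mathcal L_\lambda^{\otimes k})$ for all $k$. Taking the coefficient of $k^e$ gives $f_{Y'}=f_{Y''}$. So $\kappa(x')=\kappa(x'')$ by 2.1(a).

Now take the closure in $\mathbf G_A$ of the connected centralizer of $x$ in the generic fibre. It contains the unit section, and its geometric special fibre lies in $Z(x'')$. By 2.1(b) and the assumption on dimensions, that fibre contains $Z(x'')^0$.

If $x'$ is distinguished, then $Z(x')^0$ is unipotent. The equation $(\mathrm{Ad}(z)-1)^N=0$ therefore holds on the closure, and hence on $Z(x'')^0$. So $Z(x'')^0$ contains no nontrivial torus. This proves (a).

**2.3.** The "only if" part of 0.5(a) holds by definition. For the converse, let $g=su\in G^{(r)}$ be distinguished, with $s\in T$, and put $M=Z(s)^0$. The tori centralizing $g$ are the tori of $M$ centralizing $u$. So $M$ is semisimple and $u$ is distinguished in $M$. In particular $s$ has finite order $n$, invertible in the ground field.

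If $n=1$ there is nothing to prove. If all factors of $M$ have type $A$, then $u$ is regular in $M$ and $\kappa(g)$ is the unit representation. This corresponds to the regular unipotent class, which is distinguished. We exclude these two cases.

An embedding in $\mathbf C^*$ of the $n$-th roots of unity of the ground field turns $s$ into an element $s_0\in G$ of order $n$. The group $M_0=Z(s_0)^0$ has the root datum of $M$. By [BS49], its diagram is obtained from the extended Dynkin diagram by deleting a node with coefficient $n$ in the highest root. This leaves two possibilities:

(i) $n\in\{2,4\}$, and each factor of $M$ is classical or of type $E_7$;

(ii) $n=3$, and $M$ has type $E_6A_2$.

In both cases $n$ is a power of a prime $p\ne r$. By 1.3(a),(b), the maps $\Phi^{(r)}$ and $\Phi^{(0)}$ for $M$ and $M_0$ therefore coincide.

Let $u_0\in M_0$ be unipotent with the same Springer representation as $u$. The fibres in $cl(W_M)$ over the classes of $u$ and $u_0$ are equal. By 1.2(a) these classes have the same value of $d$, so $u_0$ is distinguished in $M_0$. Thus $g_0=s_0u_0$ is distinguished in $G$, and $\kappa(g_0)=\kappa(g)$.

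**2.4.** We may assume that $s_0$ and $u_0$ are defined over a number field. Let $O$ be the localization of its ring of integers at a prime above $p$. Let $X$ be the closure in $\mathbf G_O$ of the conjugacy class of $g_0$. It is irreducible and stable under conjugation.

The element $s_0$ lies in the closure of the class of $g_0$. It extends to an $O$-point of $T$, since its coordinates are roots of unity. So the special fibre of $X$ is nonempty. By 2.1(b) its dimension is that of the class of $g_0$.

The equation $(\mathrm{Ad}(z)^n-1)^N=0$ holds on $X$. In characteristic $p$ it reads $(\mathrm{Ad}(z)-1)^{nN}=0$. Hence the geometric special fibre is a union of unipotent classes. There are finitely many of these [L76], so one of them has the dimension of the class of $g_0$. Let $v$ be a closed point of $X$ coming from that class.

The local ring of $X$ at $v$ is dominated by a discrete valuation ring $A$ with the same field of fractions [EGA, II, 7.1.7]. We obtain $x\in\mathbf G(A)$ such that $x'$ is conjugate to $g_0$, $x''$ is unipotent, and $\dim Z(x')=\dim Z(x'')$. By 2.2(a), $x''$ is distinguished and $\kappa(x'')=\kappa(g_0)=\kappa(g)$. This proves 0.5(a).

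## 3. Proof of 0.6(a)

**3.1.** The graph of a product of Weyl groups is the product of their graphs, so we assume that $W$ is irreducible.

By 1.3(c), two classes lie in one stratum if and only if they have the same image under every $\psi^{(r)}$. This criterion passes to products, hence holds for each $W_J$. With 1.1(c) it gives:

(a) *$\rho_J$ maps each stratum of $cl(W_J)$ into a stratum of $cl(W)$. In particular every edge lies within a stratum.*

Every edge raises $m$ by $1$. We show a partial converse.

(b) *Let $C,C'\in\Phi^{-1}(E)$ with $m(C')=m(C)+1$. If $C$ is elliptic or $C'=C'_E$, then $C\to C'$ is an edge.*

The first case is the definition, with $J=I$. In the second, write $C=\rho_J(D)$ with $D$ elliptic, and let $D'\in CL(W_J)$ lie in the stratum of $D$. By 0.4(c) for $W_J$, the class $D'$ comes from $CL_{dist}(W_K)$ for some $K\subset J$. So $\rho_J(D')\in CL(W)$ by 1.4(c). By (a), $\rho_J(D')=C'_E$. It follows that $m(D')=1$, which proves (b).

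**3.2.** In type $A$ the strata are single classes. In types $B,C,D$ we have $\Phi=\Phi^{(2)}$. Let $a_t$ and $b_t$ be the numbers of negative and positive $t$-cycles of a signed permutation, so that $m=\sum_tb_t$.

The fibres of $\psi^{(2)}$ are given in [L12, 1.4]. A class without negative cycles forms a stratum by itself. Two other classes lie in one stratum if and only if they have the same $b_t$ for odd $t$, the same numbers $N_t=a_t+2b_{2t}$, and the same set $\{t;\,a_t>0\}$. So the coordinates $b_{2t}$ identify a stratum with
$$\prod_{t;\,a_t>0}\{b\in\mathbf Z;\ 0\le 2b<N_t\}.$$

A class is elliptic in a parabolic subgroup with one symmetric group factor for each positive cycle, and one factor of type $B$ or $D$ carrying the negative cycles. Apply the description above to this last factor. It shows that the edges leaving the class are obtained by choosing $t$ with $a_t\ge3$ and replacing two negative $t$-cycles by a positive $2t$-cycle. These are exactly the moves that raise one coordinate by $1$. This proves 0.6(a) in the classical types.

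**3.3.** In the exceptional types we use the names of [C72]. The strata are the fibres listed in [L12, 2.2–2.6], after the splittings in characteristics $2$ and $3$. The lists show that on a stratum $m$ either takes consecutive values, each once, or takes the values $0,1,1,2$. The latter happens once in $F_4$ and twice in $E_8$.

So it is enough to show that $C\to C'$ is an edge whenever $C,C'$ lie in one stratum and $m(C')=m(C)+1$. The only pairs not covered by 3.1(b) are $(6A_1,5A_1)$ in $E_7$ and $E_8$, and
$$(A_3+4A_1,\,A_3+3A_1),\quad(7A_1,\,6A_1),\quad(D_4+3A_1,\,D_4+2A_1)$$
in $E_8$.

The first two of these four pairs come from parabolic subgroups of types $D_6$ and $D_7$. They are given by the move of 3.2 with $t=1$, applied to the negative cycle types $(1^6)$ and $(2,1^5)$. The last two come from a parabolic subgroup of type $E_7$, where each pair lies in one stratum and its first member is elliptic. This proves 0.6(a).

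**3.4.** The edges with $J=I$ are those listed in [L22, 2.1–2.6], with two adjustments. In type $E_8$, the symbol $2A_3+2A_2$ there should be read as $2A_3+2A_1$. In type $F_4$, our definition gives the additional edge $4A_1\to2A_1+\tilde A_1$. Without it the stratum of $4A_1$ is still connected, and is a path as an unoriented graph. But it then has two sources, so this edge is needed for the assertion about orientations.
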